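\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}

\begin{document}
\title[Sobolev norms for the Schr\"odinger--Poisson system]
{Unbounded but subpolynomial growth of Sobolev norms for the
attractive Schr\"odinger--Poisson system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
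We study high Sobolev norms of finite-energy solutions to the attractive
Schr\"odinger--Poisson system in two dimensions. For a generic smooth radial
datum, every $H^s$ norm with $s>1$ is unbounded, and exceeds $(\log t)^\theta$
along a sequence of times whenever $\theta<(s-1)/2$. On the other hand, the
$H^s$ norm of every radial solution is $O(\exp(C\sqrt{\log t}))$.
The growth is produced by thin shells falling in the logarithmic potential of
the total mass, which we aim by a fixed point argument.
The upper bound also holds for radial solutions in three dimensions.
On the line the growth is polynomial, and we find its exact exponent.
\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the long-time behavior of the attractive
Schr\"odinger--Poisson (or Schr\"odinger--Newton) system
\begin{equation}\label{eq:SP}
	\left\{
	\begin{aligned}
	&i\pa_t u+\frac12\Delta u=Vu,\quad (t,x)\in\R^{1+2},\\
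	&V=\log|x|*|u|^2,\\
	&u(0,x)=u_0(x).
	\end{aligned}
	\right.
\end{equation}
Any positive coupling constant can be scaled to one. The mass
$M=\int|u|^2dx$ and the energy
\[
	E=\frac12\int|\nabla u|^2dx+\frac12\iint\log|x-y|\,|u(x)|^2|u(y)|^2dxdy
\]
are conserved. Masaki \cite{Ma} proved global well-posedness in the energy space
\[
	\cH=\{f\in H^1(\R^2):\sqrt{\log\jb{x}}\,f\in L^2\},\qquad
	\jb{x}=(1+|x|^2)^{1/2},
\]
together with a uniform bound on $\norm{u(t)}_{H^1}$.

In such a situation the conservation laws say nothing about
$\norm{u(t)}_{H^s}$ for $s>1$. Bourgain \cite{Bo3} asked whether these norms
can be unbounded for a nonlinear Schr\"odinger equation, and conjectured that
they are in any case $O(t^\varepsilon)$ for all $\varepsilon>0$.
His model was the cubic equation on $\mathbb T^2$. For that equation,
arbitrarily large finite growth was found in \cite{CKSTT}. Recently Chen
\cite{Ch1} constructed unbounded orbits, and he has announced smooth solutions
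with polynomial growth \cite{Ch2}, which disprove the conjecture on the torus.
For Hartree equations in the whole space, outside the regimes where solutions
scatter, the upper bounds known to us are polynomial. For integrable
nonnegative kernels, Sohinger \cite{So} obtained $t^{4s/7+}$ on $\R^2$, and
\cite{KRS} treats $\R^2$ and $\R^3$ with fractional dispersion. We know of no
result on either question for \eqref{eq:SP}. Scattering is not available here,
because the potential $V$ is confining.

We prove that \eqref{eq:SP} has unbounded orbits, and that the conjectured
bound holds for all radial solutions, of any size.

The source of the growth is the behavior of $V$ at infinity. For a radial
solution we can write
\begin{equation}\label{eq:split}
	\pa_rV(t,r)=\frac Mr-\frac1r\int_{|y|>r}|u(t,y)|^2dy .
\end{equation}
The first term is fixed by the initial mass. We shall see that the second is
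$O(1/(r\log r))$ for all time. A shell of mass $\eta^2$ at rest at radius $R$
costs the energy $\eta^2M\log R$. If it falls in a time of order $R$ to a much
smaller radius, it acquires a speed of order $\sqrt{\log R}$. When
$\eta^2\log R$ is only slightly small, the $H^s$ norm is then almost
$(\log R)^{(s-1)/2}$.

The difficulty is that all parts of the shell must arrive at the same time.
The second term of \eqref{eq:split}, which includes the gravity of the shell
itself, is unknown. It may change the arrival times by as much as $R/\log R$,
and this would destroy the effect. We therefore prescribe the shell at the
\emph{final} time, and solve a linear equation backward in the actual
potential. In this direction the motion is stable enough. The resulting wave is
used as the perturbation of the datum, and Schauder's theorem makes the
procedure consistent.

For $1<s<\infty$ let $X^s$ be the Banach space of radial functions in
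$\cH\cap H^s$, and let $X^\infty$ be the Fr\'echet space $\bigcap_sX^s$.
We obtain the following.
\begin{theorem}\label{thm:main}
Let $u$ denote the solution of \eqref{eq:SP}.
\begin{enumerate}
\item If $1<s<\infty$ and $u_0\in X^s$, then $u\in C(\R;X^s)$ and
\begin{equation}\label{eq:upper}
	\norm{u(t)}_{H^s}\le C\exp\Bigl(3(s-1)\sqrt{\log(2+|t|)}\Bigr),
	\qquad t\in\R,
\end{equation}
where $C$ depends on $s$ and $u_0$.
\item If $1<s\le\infty$, there is a dense $G_\delta$ subset of $X^s$ such that,
for every $u_0$ in it and every finite $s'\in(1,s]$,
\begin{equation}\label{eq:lower}
	\limsup_{t\to+\infty}\frac{\norm{u(t)}_{H^{s'}}}{(\log t)^\theta}=\infty
	\qquad\text{for all }\theta<\frac{s'-1}2 .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{corollary}
Every nonempty open subset of $X^\infty$ contains a datum whose solution
satisfies, for all $s>1$ and $\varepsilon>0$,
\[
	\sup_{t\ge0}\norm{u(t)}_{H^s}=\infty,\qquad
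	\lim_{t\to\infty}t^{-\varepsilon}\norm{u(t)}_{H^s}=0 .
\]
\end{corollary}
In particular there are such data arbitrarily close to zero, and to any
standing wave in $X^\infty$.
\begin{remark}
The proof of \eqref{eq:lower} uses perturbations that decay at infinity hardly
faster than finiteness of the energy requires. It does not decide whether
Schwartz data can have unbounded orbits. We also leave open the gap between
\eqref{eq:upper} and \eqref{eq:lower}, and the nonradial versions of both
statements. Without symmetry we only obtain the bound $O(t^{s-1})$; see
Remark~\ref{rem:nonradial}.
\end{remark}

\subsection{Consequent results}
The proof of \eqref{eq:upper} covers the three-dimensional equation
\begin{equation}\label{eq:SP3}
	i\pa_tu+\frac12\Delta u=\lambda(|x|^{-1}*|u|^2)u,\qquad (t,x)\in\R^{1+3},
\end{equation}
including the focusing case $\lambda<0$, in which there are solitons of every mass.
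\begin{theorem}\label{thm:3D}
Let $\lambda\in\R$ and $s>1$. If $u_0\in H^s(\R^3)$ is radial, then the
solution of \eqref{eq:SP3} satisfies \eqref{eq:upper}.
\end{theorem}
On the line the equation reads
\begin{equation}\label{eq:SP1}
	i\pa_tu+\frac12\pa_x^2u=(|x|*|u|^2)u,\qquad (t,x)\in\R^{1+1}.
\end{equation}
Here no symmetry is needed, the two bounds have the same exponent, and the
subpolynomial bound is false.
\begin{theorem}\label{thm:1D}
Let $s>1$ and $Y^s=\{f\in H^s(\R):\sqrt{|x|}f\in L^2\}$. For every
$u_0\in Y^s$ the solution of \eqref{eq:SP1} satisfies
$\norm{u(t)}_{H^s}\le C(1+|t|)^{s-1}$. For all $u_0$ in a dense $G_\delta$
subset of $Y^s$,
\[
	\limsup_{t\to+\infty}\frac{\log\norm{u(t)}_{H^s}}{\log t}=s-1 .
\]
\end{theorem}

Let us comment on related work. Polynomial upper bounds go back to
\cite{Bo1,St}, and logarithmic growth for linear equations on the torus to
\cite{Bo2}. Unbounded orbits are known for the Szeg\H o equation \cite{GG},
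the Calogero--Moser derivative equation \cite{GL}, modified cubic equations on
$\mathbb T^2$ \cite{Ha}, and the cubic equation on $\R\times\mathbb T^d$
\cite{HPTV}. Those constructions rest on integrability or on resonances.
For standing waves of \eqref{eq:SP} see \cite{CW,Stu}.

Several of our tools are borrowed. The conserved mass was used to separate a
linear logarithmic potential from $V$ in \cite{Ma}, for the Cauchy problem;
\eqref{eq:split} is the radial form of that splitting. The passage from
instability to generic growth by Baire's theorem is due to Hani \cite{Ha}.
Closing a linear control argument by Schauder's theorem is familiar in control
theory \cite{Zu}. The upper bound combines local smoothing \cite{CS} with an
induction on frequency like that in Dodson's long-time Strichartz
estimates \cite{Do}.

Section~\ref{sec:pre} contains the estimates on the potential and a smoothing
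estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Theorems~\ref{thm:3D} and~\ref{thm:1D} in Section~\ref{sec:other}.

\section{Preliminaries}\label{sec:pre}
We write $\norm{\cdot}$ for the $L^2$ norm, and $\hat f$ for the unitary
Fourier transform.

\subsection{Energy solutions}
We use the following result.
\begin{theorem}[\cite{Ma}]\label{thm:Ma}
For $u_0\in\cH$, \eqref{eq:SP} has a unique solution
$u\in C(\R;\cH)\cap C^1(\R;\cH^*)$. It conserves $M$ and $E$. For each $T>0$
the map $u_0\mapsto u$ is continuous from $\cH$ to $C([-T,T];\cH)$.
\end{theorem}
By uniqueness, radial data give radial solutions.
\begin{lemma}\label{lem:V}
Let $u$ be a radial solution of \eqref{eq:SP} with $M>0$, and set
$m(t,r)=\int_{|y|<r}|u(t,y)|^2dy$. Then $\pa_rV=m/r$, and for all $t\in\R$,
$x\in\R^2$ and $r>0$,
\begin{equation}\label{eq:V}
	\norm{u(t)}_{\cH}\le A,\qquad |\nabla V(t,x)|\le\frac A{\jb{x}},\qquad
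	0\le M-m(t,r)\le\frac A{\log\jb{r}} .
\end{equation}
The constant $A$ depends only on an upper bound for $\norm{u_0}_{\cH}$ and a
positive lower bound for $M$.
\end{lemma}
\begin{proof}
Averaging the kernel over circles gives
\[
	V(t,x)=\int\log\max(|x|,|y|)\,|u(t,y)|^2dy .
\]
Hence $\pa_rV=m/r$ and $V\ge M\log|x|$. Since
$\log(\jb{x}/|x|)\in L^2(\R^2)$ and
$\norm{u}_{L^4}^2\le C\norm{u}\norm{\nabla u}$,
\[
	2E\ge\norm{\nabla u}^2+M\int\log\jb{x}\,|u|^2dx-CM^{3/2}\norm{\nabla u}.
\]
The inequality $|x-y|\le\jb{x}\jb{y}$ bounds $E$ from above in terms of
$\norm{u_0}_{\cH}$. This proves the first estimate, and the third follows from
it. For the second, use $m\le\min(M,Cr\norm{u}_{L^4}^2)$.
\end{proof}

\subsection{Some estimates}
The letters $N,K$ denote dyadic numbers. Let $P_{\le N}=\varphi(D/N)$, where
$\varphi$ is smooth, radial, equal to $1$ for $|\xi|\le1$, and supported in
$|\xi|\le2$. Put $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$.
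For a Schwartz function $k$ we write $k_N=N^dk(N\cdot)$. Since
$\jb{x}\le\sqrt2\jb{y}\jb{x-y}$, convolution with $k_N$ is bounded on $L^2$
with the weights $\jb{x}^{\pm1/2}$, uniformly in $N\ge1$. It follows that
\begin{equation}\label{eq:Bern}
	\norm{\jb{x}^{-1/2}\nabla P_Nf}\simeq N\norm{\jb{x}^{-1/2}P_Nf},\qquad N\ge1.
\end{equation}

The point of the next lemma is that only high frequencies appear on the right.
\begin{lemma}\label{lem:comm}
Let either $\beta=0$ and $1\le d\le3$, or $\beta=1/2$ and $d\in\{2,3\}$.
Let $f\in H^1(\R^d)$, and assume that $f$ is radial if $\beta=1/2$.
Suppose that $\Delta V=c|f|^2$ for a constant $c$, and that
$\norm{f}_{H^1}\le A$ and $|\nabla V|\le A\jb{x}^{-2\beta}$. Then, for $N\ge32$,
\[
	\norm{\jb{x}^\beta[P_N,V]f}\le C(A,c)N^{-1}\norm{\jb{x}^{-\beta}P_{>N/32}f}.
\]
\end{lemma}
\begin{proof}
Write $f=f_0+f_1$ with $f_1=P_{>N/32}f$, and put $b=\jb{x}^{-\beta}|f_1|$.
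We have
\[
	|V(x)-V(y)|\le C|x-y|\jb{x-y}^{2\beta}\jb{x}^{-2\beta}.
\]
If $k_N$ is the kernel of $P_N$, this gives
\[
	\jb{x}^\beta|[P_N,V]f_1(x)|
	\le C\int|k_N(x-y)|\,|x-y|\jb{x-y}^{3\beta}b(y)\,dy .
\]
The $L^2$ norm of the right side is at most $CN^{-1}\norm{b}$.

Since $\hat f_0$ is supported in $|\xi|\le N/16$,
\[
	[P_N,V]f_0=P_N(Vf_0)=P_N\bigl((\tilde P_NV)f_0\bigr),\qquad
	\tilde P_N=P_{\le4N}-P_{\le N/8}.
\]
The symbol of $\tilde P_N$ vanishes for $|\xi|\le N/8$, and this ball contains
the Fourier support of $|f_0|^2$. So there is a Schwartz function $\tilde k$ with
\[
	\tilde P_NV=cN^{-2}\tilde k_N*|f|^2=cN^{-2}\tilde k_N*(|f|^2-|f_0|^2).
\]
Put $\Gamma=\jb{x}^\beta(|f|+|f_0|)$. Then
$\bigl||f|^2-|f_0|^2\bigr|\le\Gamma b$ and
$\norm{\Gamma}_{L^6+L^\infty}\le CA$. The last bound follows from
$H^1\subset L^6$ and, if $\beta=1/2$, from the inequality
$|x|^{(d-1)/2}|g(x)|\le C\norm{g}_{H^1}$ for radial $g$ \cite{Str}.
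By the inequalities of H\"older and Young,
\[
	\norm{\jb{x}^\beta[P_N,V]f_0}
	\le CN^{-2}\norm{\Gamma\,(|\tilde k_N|*(\Gamma b))}
	\le CN^{-2+d/3}\norm{b}.
\]
As $d\le3$, the lemma follows.
\end{proof}

For a radial solution $u$ of \eqref{eq:SP} or \eqref{eq:SP3} and $T\ge3$, set
\[
	B_N=\sup_{0\le t\le T}\norm{P_Nu(t)},\quad
	S_N=\norm{\jb{x}^{-1/2}P_Nu}_{L^2([0,T]\times\R^d)},\quad Z_N=B_N+S_N .
\]
\begin{lemma}[Smoothing estimate]\label{lem:smooth}
Suppose that $\norm{u(t)}_{H^1}\le A$ and $|\nabla V(t,x)|\le A\jb{x}^{-1}$,
where $V$ is the potential in the equation. There are constants $C_0\ge32$ and
$C$, independent of $T$, such that
\begin{equation}\label{eq:rec}
	Z_N\le C\norm{P_Nu_0}+CN^{-1}\sum_{K\ge N/16}Z_K
	\qquad\text{for }N\ge C_0\log T .
\end{equation}
\end{lemma}
\begin{proof}
The function $w=P_Nu$ is radial and solves $i\pa_tw+\frac12\Delta w=Vw+F$ with
$F=[P_N,V]u$. By Lemma~\ref{lem:comm},
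\begin{equation}\label{eq:Phi}
	\Phi:=\norm{\jb{x}^{1/2}F}_{L^2([0,T]\times\R^d)}
	\le CN^{-1}\sum_{K\ge N/16}S_K .
\end{equation}
All spatial derivatives of $w$ are continuous in time with values in the energy
space, which justifies the identities below. The $L^2$ identity gives
\begin{equation}\label{eq:L2}
	B_N^2\le\norm{P_Nu_0}^2+2S_N\Phi .
\end{equation}
Let $a$ be the smooth radial function with $a(0)=a'(0)=0$ and
$a''(r)=\jb{r}^{-1}\jb{r/T}^{-1}$. With $L=\log T$,
\[
	|\nabla a|\le CL,\qquad |\Delta a|+|\Delta^2a|\le CL\jb{x}^{-1},\qquad
	\jb{r}^{-1}\le\sqrt2\,a''(r)+T^{-1}.
\]
Because $w$ is radial, the Morawetz identity reads
\begin{multline*}
	\frac d{dt}\Im\int\bar w\,\nabla a\cdot\nabla w
	=\int a''|\nabla w|^2
	-\int\Bigl(\frac14\Delta^2a+\nabla a\cdot\nabla V\Bigr)|w|^2\\
	+\Re\int\bar F\,(2\nabla a\cdot\nabla w+w\Delta a).
\end{multline*}
We integrate over $[0,T]$ and use \eqref{eq:Bern} to get
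\[
	N^2S_N^2\le C\int_0^T\!\!\int\frac{|\nabla w|^2}{\jb{x}}
	\le CN^2B_N^2+CL\bigl(NB_N^2+S_N^2+NS_N\Phi\bigr).
\]
If $N\ge C_0L$ and $C_0$ is large, then $S_N\le C(B_N+\Phi)$. Together with
\eqref{eq:L2} this yields $Z_N\le C\norm{P_Nu_0}+C\Phi$, and we conclude by
\eqref{eq:Phi}.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}
\subsection{The upper bound}\label{subsec:upper}
\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
We may assume $u_0\ne0$. By time reversal it suffices to estimate $u$ on
$[0,T]$ with $T\ge3$. Lemma~\ref{lem:V} allows us to use
Lemma~\ref{lem:smooth}. Put
\[
	y_N=N^s\sum_{K\ge N}Z_K .
\]
The $H^1$ bound gives $Z_K\le C\sqrt T/K$, and so $y_N\le C\sqrt TN^{s-1}$.
Summing \eqref{eq:rec}, we find constants $C_1,C_2$ independent of $T$ with
\begin{equation}\label{eq:y}
	y_N\le C_1+C_2N^{-1}y_{N/16}\qquad\text{for }N\ge C_0\log T .
\end{equation}
Let $N_0$ be the least dyadic number with $N_0\ge\max(C_0\log T,2C_2)$.
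Suppose $16^{j-1}N_0\le N<16^jN_0$ with $j\ge1$. We apply \eqref{eq:y} at the
frequencies $16^{-i}N$, $0\le i<j$. At the $i$th of them the coefficient of
$y$ is at most $\frac12\,16^{-(j-1-i)}$. Hence
\[
	y_N\le2C_1+16^{-j(j-1)/2}\,C\sqrt TN_0^{s-1}\le2C_1+C\,4^{-j(j-1)}T .
\]
Therefore $y_N\le C$ for all $N\ge N_1:=16^{\lceil\sqrt{\log T}\rceil}N_0$.
Returning to \eqref{eq:rec}, we obtain
\[
	N^sB_N\le CN^s\norm{P_Nu_0}+CN^{-1},\qquad N\ge16N_1 .
\]
The right side is square summable, with a bound independent of $T$.
Thus $u\in C([0,T];H^s)$. Using the $H^1$ bound for the frequencies below
$16N_1$, we arrive at
\[
	\sup_{0\le t\le T}\norm{u(t)}_{H^s}\le CN_1^{s-1}.
\]
Since $\log16<3$, we have $N_1\le Ce^{3\sqrt{\log T}}$. This proves
\eqref{eq:upper}.
\end{proof}

\subsection{The lower bound}
The main step is the following instability result.
\begin{proposition}\label{prop:shell}
Let $u_*\in C_c^\infty(\R^2)$ be radial and nonzero, and let $0<\kappa\le1$.
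For every sufficiently large $v$ there are a radial $\phi\in C_c^\infty(\R^2)$
and a time $T$ such that
\[
	\norm{\phi}_{\cH}+\norm{\phi}_{H^k}\le C_kv^{-\kappa/4}\quad(k\ge1),\qquad
	\tfrac12v^{2+\kappa}<\log T<2v^{2+\kappa},
\]
and the solution of \eqref{eq:SP} with $u_0=u_*+\phi$ satisfies
\begin{equation}\label{eq:tail}
	\norm{\one_{\{|\xi|>v/2\}}\hat u(T)}>v^{-1-\kappa}.
\end{equation}
The constants $C_k$ do not depend on $v$.
\end{proposition}
\begin{proof}
Constants may depend on $u_*$ and $\kappa$, but not on $v$, which is always
assumed large. Put $M_*=\norm{u_*}^2$ and
\begin{gather*}
	R=\exp(v^{2+\kappa}),\qquad \mu=\frac1{\log R},\qquad
	\eta=v^{-1-3\kappa/4},\qquad \delta=v^{-\kappa/2},\\
	\gamma=1+\frac\kappa2,\qquad \sigma=1-\frac1\gamma\in(0,1/3].
\end{gather*}
These choices give
\begin{equation}\label{eq:param}
	\eta\sqrt{\log R}=v^{-\kappa/4},\qquad \eta^2\le\mu,\qquad
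	\mu v^{1+\gamma}=\delta,\qquad \delta\sqrt\mu=v^{-1-\kappa}=o(\eta).
\end{equation}

\subsubsection*{Step 1. The classical fall}
Let $\varrho''=-M_*/\varrho$, $\varrho(0)=R$, $\varrho'(0)=0$, and let
$q=-\varrho'$ be the speed. Then
\begin{equation}\label{eq:orbit}
	\varrho=Re^{-q^2/(2M_*)},\qquad dt=\frac{\varrho}{M_*}\,dq .
\end{equation}
Define $T$ by $q(T)=v$. By \eqref{eq:orbit}, $T\simeq R$, so $\log T$ has the
required size. Also $\varrho\ge R^{1/2}$ on $[0,T]$. We set
$\ell=\varrho(T)^{1/2}$, so that
\begin{equation}\label{eq:ell}
	\ell/\varrho\le1/\ell\le R^{-1/4}\qquad\text{on }[0,T].
\end{equation}
The usual bounds for the Gaussian tail give
\begin{equation}\label{eq:Mills}
	T-t\le\frac R{M_*}\int_q^\infty e^{-p^2/(2M_*)}dp\le\varrho\,b(q),\qquad
	b(q):=\min\Bigl(\frac1q,\sqrt{\frac\pi{2M_*}}\Bigr).
\end{equation}

\subsubsection*{Step 2. A compact family of data}
Fix $\chi\in C_c^\infty(-\sigma,\sigma)$ with $0\le\chi\le1$ and $\chi=1$ on
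$[-\sigma/2,\sigma/2]$. Fix also a nonnegative $G\in C_c^\infty(-1,1)$ with
$\int G=1$. The set
\[
	\mathcal K=\{f\in H^1(\R):\ \norm{f}\le1,\ \norm{f'}\le1,\ \norm{yf}\le R\}
\]
is convex and compact in $L^2(\R)$. For $f\in\mathcal K$ define
\[
	\phi_f(x)=\frac\eta{\sqrt{2\pi|x|}}\,\chi(y/R)\,(G*f)(y),\qquad y=|x|-R .
\]
This function is smooth and supported in $2R/3\le|x|\le4R/3$, away from the
support of $u_*$. It satisfies
\[
	\norm{\phi_f}\le\eta,\qquad \norm{\phi_f}_{H^k}\le C_k\eta,\qquad
	\norm{\phi_f}_{\cH}\le C\eta\sqrt{\log R}=Cv^{-\kappa/4}.
\]
Let $u=u^f$ be the solution with datum $u_*+\phi_f$. Its mass lies in
$[M_*,M_*+\eta^2]$. By Lemma~\ref{lem:V}, uniformly in $f$ and $t$,
\begin{equation}\label{eq:halo}
	\int_{|x|>r}|u(t,x)|^2dx+|m(t,r)-M_*|\le C\mu
	\qquad\text{for }r\ge\tfrac23R^{1/2}.
\end{equation}

\subsubsection*{Step 3. The falling frame}
For $r>0$ the function $w=\sqrt{2\pi r}\,u$ solves
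$iw_t+\frac12w_{rr}=Ww$, where $W=V-\frac1{8r^2}$. Put
\[
	z(t,y)=e^{i(qy-\vartheta)}w(t,\varrho+y),\qquad
	\vartheta(t)=\int_0^t\Bigl(\frac{q^2}2-W(\tau,\varrho)\Bigr)d\tau .
\]
A direct computation shows that, for $|y|<\sigma\varrho$,
\begin{equation}\label{eq:z}
	iz_t+\frac12z_{yy}=Qz,\qquad
	Q(t,y)=W(t,\varrho+y)-W(t,\varrho)-\frac{M_*}\varrho y .
\end{equation}
We extend $Q(t,\cdot)$ to a continuous function on $\R$ that is constant on each
side of $[-\sigma\varrho,\sigma\varrho]$. Inside this interval,
\[
	Q_y=\frac{m(t,\varrho+y)-M_*}{\varrho+y}+\frac1{4(\varrho+y)^3}
	-\frac{M_*y}{\varrho(\varrho+y)} .
\]
Since $\varrho+y\ge\varrho/\gamma$ there, \eqref{eq:halo} gives
\begin{equation}\label{eq:Qy}
	|Q_y(t,y)|\le\frac{\gamma M_*|y|}{\varrho^2}+\frac{C\mu}\varrho
	\qquad\text{for a.e. }y\in\R .
\end{equation}

\subsubsection*{Step 4. The backward problem}
Let $h=h^f$ solve the linear problem
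\[
	ih_t+\frac12h_{yy}=Qh\quad\text{on }[0,T]\times\R,\qquad
	h(T,y)=\frac{G(y/\ell)}{\ell^{1/2}\norm{G}} .
\]
The potential is real, bounded and Lipschitz in $y$. By Duhamel's formula,
$h$, $h_y$ and $yh$ belong to $C([0,T];L^2)$, and $\norm{h(t)}=1$.
The functions $h_y$ and $yh$ solve the same equation with the source terms
$Q_yh$ and $h_y$, respectively. Set
\[
	\Pi(t)=\norm{h_y(T)}+\int_t^T\norm{Q_yh(\tau)}\,d\tau .
\]
This function is nonincreasing. The $L^2$ estimate and \eqref{eq:Mills} give
\begin{equation}\label{eq:moments}
	\norm{h_y(t)}\le\Pi(t),\qquad
	\norm{yh(t)}\le\ell+(T-t)\Pi(t)\le\ell+\varrho\,b(q)\Pi(t).
\end{equation}
Now take $q\in[0,v]$ as the independent variable. Since
$\norm{h_y(T)}\le C/\ell$, it follows from \eqref{eq:orbit}, \eqref{eq:ell},
\eqref{eq:Qy} and \eqref{eq:moments} that
\[
	\Pi(q)\le\frac C\ell
	+\int_q^v\Bigl(\frac{\gamma\ell}\varrho+\gamma b\,\Pi+C\mu\Bigr)dp
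	\le C\mu v+\gamma\int_q^vb(p)\Pi(p)\,dp .
\]
We have $\int_q^vb\,dp\le C+\log\frac v{1+q}$. Gronwall's inequality and
\eqref{eq:param} yield
\begin{equation}\label{eq:Pi}
	\Pi(q)\le C\mu v\Bigl(\frac v{1+q}\Bigr)^\gamma=\frac{C\delta}{(1+q)^\gamma}.
\end{equation}
In particular, at $t=0$,
\begin{equation}\label{eq:h0}
	\norm{h_y(0)}\le C\delta,\qquad \norm{yh(0)}\le C\delta R .
\end{equation}

Hence $f\mapsto h^f(0)$ maps $\mathcal K$ into itself. We check that it is
continuous in $L^2$. The map $f\mapsto\phi_f$ is continuous from $L^2$ to
$\cH$. By Theorem~\ref{thm:Ma}, $m$ depends continuously on $f$, uniformly in
$t\in[0,T]$ and $r>0$. By the formula for $Q_y$ and $Q(t,0)=0$, the map
$f\mapsto Q$ is then continuous into $L^\infty([0,T]\times\R)$. Finally, for
two elements $f,\tilde f$ with potentials $Q,\tilde Q$,
\[
	\norm{h^f(0)-h^{\tilde f}(0)}\le T\norm{Q-\tilde Q}_{L^\infty}.
\]
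Schauder's fixed point theorem now provides $f\in\mathcal K$ with $h^f(0)=f$.
We fix this $f$ and take $\phi=\phi_f$.

\subsubsection*{Step 5. An almost conserved pairing}
Let $\zeta(t,y)=\chi(y/\varrho(t))$ and
\[
	I(t)=\int_\R z(t,y)\,\zeta(t,y)\,\overline{h(t,y)}\,dy .
\]
The function $\zeta h$ is supported where \eqref{eq:z} holds, and it solves
\eqref{eq:z} with the source term
$e=i\zeta_th+\zeta_yh_y+\frac12\zeta_{yy}h$. Therefore, by \eqref{eq:halo},
\[
	|I'(t)|\le\norm{z(t)}_{L^2(|y|<\sigma\varrho)}\norm{e(t)}
	\le C\sqrt\mu\,\norm{e(t)} .
\]
Using \eqref{eq:moments}, \eqref{eq:ell} and $q\,b(q)\le1$, we find
\[
	\norm{e}\le C\Bigl(\frac{q\norm{yh}}{\varrho^2}+\frac{\norm{h_y}}\varrho
	+\frac1{\varrho^2}\Bigr)\le\frac C\varrho\bigl(\Pi+vR^{-1/4}\bigr).
\]
Since $\gamma>1$, \eqref{eq:orbit} and \eqref{eq:Pi} imply
\[
	|I(T)-I(0)|\le C\sqrt\mu\int_0^v\bigl(\Pi+vR^{-1/4}\bigr)dq
	\le C\delta\sqrt\mu=o(\eta).
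\]
At the initial time $h(0)=f$, and so
\[
	I(0)=\eta\int\chi(y/R)^2(G*f)\,\bar f\,dy .
\]
Here $\norm{f}=1$. By \eqref{eq:h0}, $\norm{G*f-f}\le\norm{f'}\le C\delta$ and
\[
	\norm{(1-\chi(y/R)^2)f}\le CR^{-1}\norm{yf}\le C\delta .
\]
Thus $I(0)=\eta(1+O(\delta))$, and $|I(T)|\ge\eta/2$.

\subsubsection*{Step 6. The final time}
We have $\zeta(T,\cdot)=1$ on the support of $h(T)$. Hence
$|I(T)|=|(u(T),g)_{L^2(\R^2)}|$, where
\[
	g(x)=\frac1{\sqrt{2\pi|x|}}\,e^{-ivy}h(T,y),\qquad y=|x|-\varrho(T).
\]
This function has norm one, and
\[
	\sqrt{2\pi r}\,(\Delta+v^2)g
	=e^{-ivy}\Bigl(h_{yy}-2ivh_y+\frac h{4r^2}\Bigr)\Big|_{t=T}.
\]
So $\norm{(\Delta+v^2)g}\le Cv/\ell$, which gives
$\norm{\one_{\{|\xi|\le v/2\}}\hat g}\le CR^{-1/4}$. We conclude that
\[
	\frac\eta2\le\norm{\one_{\{|\xi|>v/2\}}\hat u(T)}+CR^{-1/4}.
\]
As $\eta=v^{-1-3\kappa/4}$, this proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
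For $n\ge1$, let $O_n$ be the set of $u_0\in X^s$ for which there are $v>n$
and $T>n$ with
\[
	\log T<2v^{2+1/n},\qquad
	\norm{\one_{\{|\xi|>v/2\}}\hat u(T)}>v^{-1-1/n}.
\]
It is open by Theorem~\ref{thm:Ma}. The nonzero radial functions in
$C_c^\infty$ are dense in $X^s$, also for $s=\infty$. By
Proposition~\ref{prop:shell} with $\kappa=1/n$, each of them lies in the
closure of $O_n$. Baire's theorem shows that $\bigcap_nO_n$ is a dense
$G_\delta$ set.

Let $u_0$ belong to this set, and denote the corresponding parameters by $v_n$
and $T_n$. Then $T_n\to\infty$. If $1/n<s'-1$, we have
\[
	\norm{u(T_n)}_{H^{s'}}\ge2^{-s'}v_n^{s'-1-1/n}
	\ge2^{-s'}\Bigl(\frac12\log T_n\Bigr)^{\frac{s'-1-1/n}{2+1/n}} .
\]
The exponent tends to $(s'-1)/2$, and \eqref{eq:lower} follows.
\end{proof}

\section{Remarks on the problem in other dimensions}\label{sec:other}
\begin{proof}[Proof of Theorem \ref{thm:3D}]
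Equation \eqref{eq:SP3} is globally well-posed in $H^1(\R^3)$, and its
solutions are bounded in $H^1$ \cite[Section 6.1]{Ca}. The potential
$V=\lambda|x|^{-1}*|u|^2$ satisfies $\Delta V=-4\pi\lambda|u|^2$.
For a radial solution, Newton's theorem and Hardy's inequality give
\[
	|\nabla V(t,x)|=\frac{|\lambda|}{|x|^2}\int_{|y|<|x|}|u|^2dy
	\le|\lambda|\min\Bigl(4\norm{\nabla u}^2,\frac{\norm{u}^2}{|x|^2}\Bigr).
\]
So Lemma~\ref{lem:smooth} applies. The proof in Section~\ref{subsec:upper}
uses only that lemma and the $H^1$ bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1D}]
By \cite{Ma}, \eqref{eq:SP1} is globally well-posed in
$\{f\in H^1:\sqrt{|x|}f\in L^2\}$, and the mass $M$ and the energy are
conserved. The interaction energy is nonnegative. Hence $\norm{u(t)}_{H^1}$ is
bounded, uniformly for bounded sets of data. The potential $V=|x|*|u|^2$
satisfies
\begin{equation}\label{eq:V1}
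	V_x=M-2\int_x^\infty|u|^2dy,\qquad |V_x|\le M,\qquad V_{xx}=2|u|^2 .
\end{equation}

\subsubsection*{The upper bound}
Let $T\ge1$ and $B_N=\sup_{0\le t\le T}\norm{P_Nu(t)}$. The $L^2$ identity and
Lemma~\ref{lem:comm} with $\beta=0$ give
\begin{equation}\label{eq:rec1}
	B_N\le\norm{P_Nu_0}+CTN^{-1}\sum_{K\ge N/16}B_K,\qquad N\ge32 .
\end{equation}
Put $y_N=N^s\sum_{K\ge N}B_K$. Then $y_N\le CN^{s-1}$ by the $H^1$ bound, and
$y_N\le C_1+C_2TN^{-1}y_{N/16}$ with $C_2\ge16$. Let $N_0$ be the least dyadic
number with $N_0\ge2C_2T$. Iteration shows that $y_N\le CT^{s-1}$ for all
$N\ge N_0/16$. By \eqref{eq:rec1},
\[
	N^sB_N\le N^s\norm{P_Nu_0}+CT^sN^{-1},\qquad N\ge N_0 .
\]
We sum the squares, and use the $H^1$ bound below $N_0\simeq T$. This gives
$\norm{u(t)}_{H^s}\le CT^{s-1}$ on $[0,T]$. Negative times follow by time
reversal.

\subsubsection*{The lower bound}
Let $u_*\in C_c^\infty(\R)$ be nonzero, $M_*=\norm{u_*}^2$, and
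$0<\kappa<1/4$. Fix $G_0\in C_c^\infty(-1,1)$ with $\norm{G_0}=1$.
For large $R$ take
\[
	u_0=u_*+\eta\,G_0(\cdot-R),\qquad \eta=R^{-1/2-\kappa}.
\]
Then $u_0\to u_*$ in $Y^s$ as $R\to\infty$. Put
\[
	\varrho=R-\frac{M_*t^2}2,\qquad q=M_*t,\qquad T=(R/M_*)^{1/2},\qquad v=q(T),
\]
so that $\varrho\ge R/2$ on $[0,T]$. Since
$|\frac d{dt}\int\jb{x}|u|^2dx|\le\norm{u}\norm{u_x}\le C$, we have
\begin{equation}\label{eq:halo1}
	\int_{|x|\ge R/4}|u(t,x)|^2dx\le CR^{-1/2},\qquad 0\le t\le T .
\end{equation}
Let $z=e^{i(qy-\vartheta)}u(t,\varrho+y)$, where
$\vartheta'=q^2/2-V(t,\varrho)$ and $\vartheta(0)=0$. On $|y|<R/4$ it solves
$iz_t+\frac12z_{yy}=Qz$ with
\[
	Q=V(t,\varrho+y)-V(t,\varrho)-M_*y .
\]
Extend $Q$ by constants as before. By \eqref{eq:V1} and \eqref{eq:halo1},
$|Q_y|\le CR^{-1/2}$.

This time we may solve forward. Let $ih_t+\frac12h_{yy}=Qh$ with $h(0)=G_0$.
Then $\norm{h_y}\le C+CTR^{-1/2}\le C$ on $[0,T]$. Take
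$\chi\in C_c^\infty(-1/8,1/8)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and set
$I(t)=\int z\,\chi(y/R)\,\bar h\,dy$. We have $I(0)=\eta$. As in Step~5,
$|I'|\le CR^{-1/4}R^{-1}$, and so $|I(T)|\ge\eta-CR^{-3/4}$.

With $y=x-\varrho(T)$ we can write $|I(T)|=|(U,g)_{L^2}|$, where
\[
	U=\tilde\chi(y/R)\,u(T,x),\qquad g=e^{-ivy}\chi(y/R)\,h(T,y),
\]
and $\tilde\chi\in C_c^\infty(-1/4,1/4)$ equals $1$ on the support of $\chi$.
Here $\norm{U}\le CR^{-1/4}$ and $\norm{U}_{H^s}\le C\norm{u(T)}_{H^s}$.
Moreover $\norm{g}\le1$ and $\norm{(\pa_x+iv)g}\le C$, whence
$\norm{\one_{\{|\xi|\le v/2\}}\hat g}\le C/v$. Since $v\simeq T\simeq R^{1/2}$,
\[
	\eta\le Cv^{-s}\norm{u(T)}_{H^s}+CR^{-3/4}.
\]
As $\kappa<1/4$, we obtain $\norm{u(T)}_{H^s}\ge c\,T^{s-1-2\kappa}$ for large $R$.

It follows that, for every $n\ge1$, the set
\[
	\{u_0\in Y^s:\ \norm{u(T)}_{H^s}>T^{s-1-1/n}\text{ for some }T>n\}
\]
is dense in $Y^s$. It is also open, because $u(T)$ depends continuously on
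$u_0$ in $L^2$ and the $H^s$ norm is lower semicontinuous on $L^2$. The
intersection of these sets is the required dense $G_\delta$ set.
\end{proof}

\begin{remark}\label{rem:nonradial}
The proof of the upper bound in Theorem~\ref{thm:1D} needs only uniform bounds
on $\norm{u}_{H^1}$ and $\norm{\nabla V}_{L^\infty}$. Every solution of
\eqref{eq:SP} in $\cH$ is bounded in $H^1$ \cite{Ma}, and
$|\nabla V|\le|x|^{-1}*|u|^2\le C\norm{u}_{H^1}^2$. Hence
$\norm{u(t)}_{H^s}\le C(1+|t|)^{s-1}$ for all $u_0\in\cH\cap H^s$, radial or not.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bo1} J.~Bourgain, \emph{On the growth in time of higher Sobolev norms
of smooth solutions of Hamiltonian PDE}, Internat. Math. Res. Notices (1996),
no.~6, 277--304.
\bibitem{Bo2} J.~Bourgain, \emph{Growth of Sobolev norms in linear
Schr\"odinger equations with quasi-periodic potential}, Comm. Math. Phys.
\textbf{204} (1999), 207--247.
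\bibitem{Bo3} J.~Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct.
Anal., Special Volume, Part~I (2000), 32--56.
\bibitem{Ca} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant
Lecture Notes in Mathematics, vol.~10, Amer. Math. Soc., 2003.
\bibitem{Ch1} X.~Chen, \emph{Infinite cascades for the defocusing cubic
nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.
\bibitem{Ch2} X.~Chen, \emph{A note on the sharp growth of Sobolev norms for
the defocusing cubic NLS on the square torus}, arXiv:2612.24938.
\bibitem{CW} S.~Cingolani and T.~Weth, \emph{On the planar
Schr\"odinger--Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{33} (2016), 169--197.
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao,
\emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear
Schr\"odinger equation}, Invent. Math. \textbf{181} (2010), 39--113.
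\bibitem{CS} P.~Constantin and J.-C.~Saut, \emph{Local smoothing properties of
dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.
\bibitem{Do} B.~Dodson, \emph{Global well-posedness and scattering for the
defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$},
J. Amer. Math. Soc. \textbf{25} (2012), 429--463.
\bibitem{GG} P.~G\'erard and S.~Grellier, \emph{The cubic Szeg\H o equation and
Hankel operators}, Ast\'erisque \textbf{389} (2017).
\bibitem{GL} P.~G\'erard and E.~Lenzmann, \emph{The Calogero--Moser derivative
nonlinear Schr\"odinger equation}, Comm. Pure Appl. Math. \textbf{77} (2024),
4008--4062.
\bibitem{Ha} Z.~Hani, \emph{Long-time instability and unbounded Sobolev orbits
for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal.
\textbf{211} (2014), 929--964.
\bibitem{HPTV} Z.~Hani, B.~Pausader, N.~Tzvetkov, and N.~Visciglia,
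\emph{Modified scattering for the cubic Schr\"odinger equation on product
spaces and applications}, Forum Math. Pi \textbf{3} (2015), e4.
\bibitem{KRS} A.~Kapetanios, J.~L.~Rodrigo, and V.~Sohinger, \emph{Bounds on
the growth of high Sobolev norms of solutions to the fractional nonlinear
Schr\"odinger equation on $\R^2$ and $\R^3$}, arXiv:2606.14384.
\bibitem{Ma} S.~Masaki, \emph{Energy solution to a Schr\"odinger--Poisson
system in the two-dimensional whole space}, SIAM J. Math. Anal. \textbf{43}
(2011), 2719--2731; arXiv:1001.4308.
\bibitem{So} V.~Sohinger, \emph{Bounds on the growth of high Sobolev norms of
solutions to 2D Hartree equations}, Discrete Contin. Dyn. Syst. \textbf{32}
(2012), 3733--3771.
\bibitem{St} G.~Staffilani, \emph{On the growth of high Sobolev norms of
solutions for KdV and Schr\"odinger equations}, Duke Math. J. \textbf{86}
(1997), 109--142.
\bibitem{Str} W.~A.~Strauss, \emph{Existence of solitary waves in higher
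dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.
\bibitem{Stu} J.~Stubbe, \emph{Bound states of two-dimensional
Schr\"odinger--Newton equations}, arXiv:0807.4059.
\bibitem{Zu} E.~Zuazua, \emph{Exact controllability for semilinear wave
equations in one space dimension}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{10} (1993), 109--129.
\end{thebibliography}
\end{document}
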